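\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eop}{\hfill $\Box$\medskip}

\begin{document}

\begin{center}
{\Large \bf H\"older-continuous rough paths at critical exponents:\\[1mm]
a complete lifting criterion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
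\end{center}

\begin{quote}
\footnotesize
We give a necessary and sufficient algebraic condition for every H\"older path in a quotient of a finite-dimensional graded nilpotent group to lift to the group without loss of regularity. This settles the Lyons--Victoir extension problem at all exponents, for geometric, branched and anisotropic rough paths, whether or not some iterated integrals are prescribed. The same condition governs paths of finite variation. It asks that certain linear forms of critical weight have extensions which depend on them in a Lipschitz way and obey a bilinear inequality. Sufficiency is proved by duality and a discrete Stokes formula, and necessity by means of a Bellman function.

When only the path is prescribed, we also give an explicit polynomial lift, valid in any Banach space and for every exponent $\alpha\ne 1/2$. In general, lifts may exist although no continuous lifting map does.
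\end{quote}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

Let $\Gamma:[0,1]\to\R^d$ be $\alpha$-H\"older, $0<\alpha<1$, and let $N=\lfloor 1/\alpha\rfloor$. Lyons' theory \cite{Lyo,FV} solves the equation $dy=\sum_i V_i(y)\,d\Gamma(i)$ once $\Gamma$ has been completed into a {\em (weakly) geometric rough path}. This is a family ${\bf\Gamma}^k_{st}\in(\R^d)^{\otimes k}$, $1\le k\le N$, with ${\bf\Gamma}^1_{st}=\Gamma_t-\Gamma_s$, which has three properties.
\begin{itemize}
\item[(i)] ({\it H\"older continuity}) $|{\bf\Gamma}^k_{st}|\le C|t-s|^{k\alpha}$.
\item[(ii)] ({\it Chen property}) The sum ${\bf\Gamma}=1+\sum_k{\bf\Gamma}^k$ satisfies ${\bf\Gamma}_{st}={\bf\Gamma}_{su}{\bf\Gamma}_{ut}$ in the truncated tensor algebra.
\item[(iii)] ({\it shuffle property}) $\log{\bf\Gamma}_{st}$ is a Lie polynomial.
\end{itemize}

These axioms make sense in any graded group. Let $\g=\bigoplus_{0<w\le1}\g_w$ be a finite-dimensional real Lie algebra with $[\g_w,\g_{w'}]\subset\g_{w+w'}$, where $\g_w=0$ for $w>1$. Let $G=\exp\g$ be its simply connected group. For $g=e^x$, write $g^{(w)}=x^{(w)}$ for the component of $x$ of {\em weight} $w$, and put $\|g\|=\max_w|g^{(w)}|^{1/w}$. For a path $X:[0,1]\to G$ put $X_{st}=X_s^{-1}X_t$ and
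\[
\|X\|=\sup_{s<t}\frac{\|X_{st}\|}{t-s},\qquad
\Var(X)=\sup_{t_0<\dots<t_n}\sum_i\|X_{t_{i-1}t_i}\| .
\]
We call $X$ a {\em rough path in $G$} if $\|X\|<\infty$. Properties (i)--(iii) correspond to the truncated free Lie algebra on $d$ generators of weight $\alpha$, and $\Var(X)<\infty$ then means finite $1/\alpha$-variation. Generators of unequal weights give anisotropic rough paths \cite{TZ}. The Lie algebra of decorated rooted trees gives branched rough paths \cite{Gub}.

Now let $\kk$ be a graded ideal of $\g$, and put $\h=\g/\kk$ and $H=G/\exp\kk$. The {\em extension problem} asks whether every rough path in $H$ lifts to a rough path in $G$. Thus $\h$ holds the prescribed data, and $\kk$ holds the integrals to be constructed. If only $\Gamma$ is prescribed, then $\kk=[\g,\g]$ in the geometric case.

\medskip

Lyons and Victoir \cite{LV} proved that lifts exist when $1/\alpha\notin\N$. Their dyadic argument works whenever $\kk$ has no component of the {\em critical weight} $1$. Unterberger \cite{Unt} obtained an explicit lift of $\Gamma$ by Fourier normal ordering. His main theorem also assumes $1/\alpha\notin\N$, and he leaves open whether this is needed. Tapia and Zambotti \cite{TZ} made the method of \cite{LV} constructive and carried it over to the branched and anisotropic settings. Continuous lifting maps were found by Bailleul and Hoshino \cite{BH} and by Broux and Zambotti \cite{BZ}, and Sobolev paths are treated in \cite{LPT}. These constructions avoid the critical weight or lose regularity there. The sewing lemma itself loses a logarithm at weight $1$, and this loss is sharp \cite{BZ}.

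At the critical weight, it is classical that some $1/2$-H\"older planar paths have no lift, see \cite{FV,Che}. Obstructions to local lifts are studied in \cite{CF}. For fractional Brownian motion of index $1/N$, Xu \cite{Xu} recently obtained sharp moment bounds at level $N$ by a central subtraction which relies on probabilistic cancellations.

\medskip

We solve the extension problem for every pair $(\g,\kk)$. The guiding idea is that the logarithm of the sewing lemma is a sum of errors of order one, one for each scale. The components of the lift in $\kk_w$, $w<1$, are not unique. An oscillation in a direction $m\in\kk_{1-w}$, in resonance with an oscillation of the path in a direction $x\in\g_w$, changes the error by $[x,m]$. One must decide when bounded corrections of this kind can cancel all the errors. The answer is best stated in dual form.

Let $\Lambda$ be the space of linear forms on $\kk$ which vanish on $[\kk,\kk]$ and on $\kk_w$ for all $w<1$. For $\la\in\Lambda$ and $x\in\g$, put
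\[
|x|_\la=\sup\{|\la([x,m])|:\ m\in\kk,\ |m|\le1\}.
\]

{\bf Condition (L).} {\it There are a constant $C$ and a Lipschitz map $E:\Lambda\to\g_1^*$, with $E(0)=0$ and $E(\la)=\la$ on $\kk_1$, such that
\begin{equation}\label{eq:L}
|E(\la)([x,y])|\le C\big(|x|_\la\,|y|+|x|\,|y|_\la\big)
\end{equation}
for all $\la\in\Lambda$, $0<w<1$, $x\in\g_w$ and $y\in\g_{1-w}$.}

\medskip

{\bf Main theorem.} {\it The following statements are equivalent.
\begin{itemize}
\item[(a)] Every rough path $Y$ in $H$ lifts to a rough path $X$ in $G$.
\item[(b)] Every continuous path $Y$ in $H$ with $\Var(Y)<\infty$ has a continuous lift $X$ with $\Var(X)<\infty$.
\item[(c)] Every rough path in $H$ has a continuous lift $X$ with $\Var(X)<\infty$.
\item[(d)] Condition {\rm (L)} holds.
\end{itemize}
In that case the lift in (a) can be chosen with $\|X\|\le C\|Y\|$, where $C$ does not depend on $Y$.}

\medskip

The non-critical case is the case $\kk_1=0$, in which (L) is empty. If no component of weight $1$ is prescribed, then $E(\la)=\la$ and only the inequality (\ref{eq:L}) remains. For the usual classes of rough paths the criterion takes a simple form.

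\medskip

{\bf Corollary.} {\it
\begin{enumerate}
\item Let $\alpha_1,\dots,\alpha_d\in(0,1)$. All paths with components $\Gamma(i)\in{\cal C}^{\alpha_i}$ lift to anisotropic geometric rough paths with the same exponents if and only if $\alpha_i+\alpha_j\ne1$ for all $i\ne j$.
\item Let $d\ge2$, $\alpha=1/N$ and $1\le k<N$. All families $({\bf\Gamma}^1,\dots,{\bf\Gamma}^k)$ satisfying (i)--(iii) up to level $k$ extend to $\alpha$-H\"older geometric rough paths if and only if $2k<N$ or $(d,k,N)=(2,2,4)$. For branched rough paths the condition is $2k<N$.
\item Let $d,d'\ge2$ and $\alpha,\beta\in(0,1)$. All pairs formed by an $\alpha$-H\"older geometric rough path over $\R^d$ and a $\beta$-H\"older one over $\R^{d'}$ have a joint anisotropic lift if and only if $i\alpha+j\beta\ne1$ for all integers $i,j\ge1$.
\end{enumerate}}

In the first statement, sums of three or more exponents are allowed to equal $1$. In particular, the hypothesis $1/\alpha\notin\N$ of \cite{Unt} can be replaced by $\alpha\ne1/2$. In that setting the lift can still be given by a formula.

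\medskip

{\bf Theorem (explicit lift).} {\it Let $\alpha\in(0,1)$, $\alpha\ne1/2$. Let $V$ be a Banach space whose tensor powers carry the projective norms. The formulas of section 1 assign to each $\Gamma\in{\cal C}^\alpha([0,1],V)$ a geometric rough path over $\Gamma$ such that
\[
|{\bf\Gamma}^k_{st}|\le C_\alpha\|\Gamma\|_{{\cal C}^\alpha}^k|t-s|^{k\alpha},\qquad 1\le k\le N .
\]
Level $k$ is a homogeneous polynomial of degree $k$ in $\Gamma$, and is locally Lipschitz from ${\cal C}^\alpha$ to the $k\alpha$-H\"older norm.}

\medskip

For a general pair $(\g,\kk)$ our proof uses the Hahn--Banach theorem and gives no such formula. In fact a continuous lifting map need not exist (Example \ref{ex:3}). We also show that (\ref{eq:L}) cannot be weakened to a vanishing condition, and that $E$ cannot always be taken linear.

\medskip

The explicit lift is constructed in section 1, which is independent of sections 2--4. Section 2 proves (d)$\Rightarrow$(a) and section 3 proves (c)$\Rightarrow$(d). The Corollary and the examples are in section 4. The Appendix contains a chaining lemma and the elementary implications (a)$\Rightarrow$(b)$\Rightarrow$(c).

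\medskip

{\bf Notations.} We fix a scalar product on $\g$ for which the $\g_w$ are orthogonal. The projection onto $\h$ or $H$ is $\pi$. The linear section $\h\to\kk^\perp$ is $\sigma$, and we set $\sigma(e^u)=e^{\sigma u}$. The dilation $D_r$ acts by $r^w$ in weight $w$, so that $\|D_rg\|=r\|g\|$. We fix $\theta\in(0,1)$ such that every weight $w$ of $\g$ satisfies $\theta\le w\le1-\theta$ or $w=1$.

If $I=[s,t]$ is a dyadic interval, then $I'$ and $I''$ are its left and right halves, $I^+=I+|I|$, and $X_I=X_{st}$. To {\em rescale} $X|_I$ is to pass to the path $\tau\mapsto D_{1/|I|}X_{s,s+\tau|I|}$ on $[0,1]$. The constants implied by $\lesssim$ and $O(\cdot)$ do not depend on the paths or on the scales.

\section{An explicit lift by ordered products}

In this section $\g$ is the closed Lie algebra generated by $V$ in the tensor algebra truncated at level $N$, and level $k$ has weight $k\alpha$. We extend $\Gamma$ to $\R$ by constants and assume $\|\Gamma\|_{{\cal C}^\alpha}\le1$, the norm including $\sup|\Gamma|$. All constants depend only on $\alpha$.

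\begin{Lemma}\label{lem:approx}
Let $X$ and $X^n$, $n\ge0$, be paths in $G$, with $X^n$ of class $C^1$. Assume that, uniformly in $t$ and $n$ and for every weight $w$,
\begin{equation}\label{eq:approx}
\|(X^n_t)^{-1}X_t\|\lesssim2^{-n},\qquad
\big|\big((X^n_t)^{-1}\dot X^n_t\big)^{(w)}\big|\lesssim2^{n(1-w)} .
\end{equation}
Then $\|X\|\lesssim1$.
\end{Lemma}

{\bf Proof.} Let $2^{-n-1}<t-s\le2^{-n}$. The path $\tau\mapsto D_{2^n}X^n_{2^{-n}\tau}$ has bounded logarithmic derivative, so $\|X^n_{st}\|\lesssim2^{-n}$. Apply (\ref{eq:chain}) to the product $X_{st}=(X_s^{-1}X^n_s)\,X^n_{st}\,((X^n_t)^{-1}X_t)$. \eop

\subsection{Non-critical exponents}

Fix a smooth function $\varphi$ with integral $1$ and support in $[-1,1]$, and let $\varphi_n=2^n\varphi(2^n\cdot)$. Put $\rho_0=\varphi_0$, $\rho_n=\varphi_n-\varphi_{n-1}$ for $n\ge1$, and $\Gamma_n=\rho_n*\Gamma$. Then
\[
\Gamma=\sum_{n\ge0}\Gamma_n,\qquad |\Gamma_n|\lesssim2^{-n\alpha},\qquad|\dot\Gamma_n|\lesssim2^{n(1-\alpha)} .
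\]
Define
\begin{equation}\label{eq:product}
X^n_t=e^{\Gamma_0(t)}e^{\Gamma_1(t)}\cdots e^{\Gamma_n(t)},\qquad X_t=\lim_n X^n_t .
\end{equation}
Ordering by frequency is the idea of \cite{Unt}. The lifts of \cite{NT,Xu} are likewise built from signatures in an auxiliary variable.

By (\ref{eq:chain}) the limit exists and the first bound in (\ref{eq:approx}) holds. The first level of $X$ is $\Gamma$. Let $\xi_n=(X^n)^{-1}\dot X^n$ and $\xi_{-1}=0$. The formula for the derivative of the exponential gives
\[
\xi_n=\xi_{n-1}+\dot\Gamma_n+[\Gamma_n,Q_n],\qquad
Q_n=\sum_{j\ge1}\frac{(-1)^j}{j!}(\ad\Gamma_n)^{j-1}\Big(\xi_{n-1}+\frac{\dot\Gamma_n}{j+1}\Big).
\]
Induction on the level, with a geometric sum over $n$ at each level, yields
\begin{equation}\label{eq:xi}
|\xi_n^{(w)}|+|Q_n^{(w)}|\lesssim2^{n(1-w)}\qquad(w<1).
\end{equation}
If $N\alpha<1$, Lemma \ref{lem:approx} shows that ${\bf\Gamma}_{st}=X_{st}$ is a rough path over $\Gamma$.

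\subsection{The critical counterterm}

Let $\alpha=1/N$ with $N\ge3$. Put $P_k=Q_k^{(1-\alpha)}$. Then
\[
\xi_n^{(1)}=\sum_{k=0}^n[\Gamma_k,P_k],\qquad|P_k|\lesssim2^{k\alpha}.
\]
We shall cancel the terms with $k\ge1$. The ideal $\g_{1-\alpha}\oplus\g_1$ is abelian because $2(N-1)>N$. For $P\in\g_{1-\alpha}$ we have $\Ad(X_u)P=P+[\Gamma(u),P]$. Define, for $k\ge1$,
\begin{equation}\label{eq:counter}
\kappa_k(t)=\iint_{\R^2}\rho_k(r-u)\,(\one_{u<t}-\one_{r<t})\,\Ad(X_u)P_k(r)\,du\,dr,
\end{equation}
and put
\[
\tilde X_t=\exp\Big(\sum_{k\ge1}\kappa_k(t)\Big)X_t,\qquad
\tilde X^n_t=\exp\Big(\sum_{k=1}^n\kappa_k(t)\Big)X^n_t .
\]
The first level of $\tilde X$ is still $\Gamma$, since $N-1\ge2$.

The scalar kernel in (\ref{eq:counter}) has $L^1$ norm $\int|x\rho_k(x)|dx\lesssim2^{-k}$, and it vanishes unless $|u-t|\le2^{1-k}$. Moreover $\Ad(X_t)^{-1}\Ad(X_u)P=P+[\Gamma(u)-\Gamma(t),P]$. Hence $\Ad(X_t)^{-1}\kappa_k(t)$ is $O(2^{-k(1-\alpha)})$ in weight $1-\alpha$ and $O(2^{-k})$ in weight $1$. So the series converges, and
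\[
(\tilde X^n_t)^{-1}\tilde X_t=(X^n_t)^{-1}X_t\,\exp\Big(\sum_{k>n}\Ad(X_t)^{-1}\kappa_k(t)\Big)
\]
has norm $O(2^{-n})$.

Let $\tilde P_k(t)=\int\rho_k(r-t)P_k(r)\,dr=O(2^{k\alpha})$. Differentiating (\ref{eq:counter}) and using $\int\rho_k=0$, we find $\dot\kappa_k=\Ad(X)\tilde P_k-[\Gamma_k,P_k]$. Therefore
\[
(\tilde X^n)^{-1}\partial_t\tilde X^n=\xi_n-\sum_{k=1}^n[\Gamma_k,P_k]+\sum_{k=1}^n\tilde P_k+\Big[\sum_{j>n}\Gamma_j,\sum_{k=1}^n\tilde P_k\Big].
\]
The component of weight $1$ is $[\Gamma_0,P_0]+O(2^{-n\alpha}2^{n\alpha})=O(1)$. The other components satisfy (\ref{eq:approx}) by (\ref{eq:xi}). By Lemma \ref{lem:approx}, ${\bf\Gamma}_{st}=\tilde X_{st}$ is a rough path over $\Gamma$.

In both subsections ${\bf\Gamma}^k_{st}$ is the restriction to the diagonal of a $k$-linear function of $\Gamma$. The bound on the unit ball thus gives the stated bound. By polarization it also bounds the associated symmetric $k$-linear map, which gives the local Lipschitz property. The explicit lift theorem is proved. \eop

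\section{Proof of the lifting property}

We prove (d)$\Rightarrow$(a) together with the norm bound. After a dilation we may assume $\|Y\|\le1$. We first treat an abelian ideal, for which the problem is linear, and then deal with $[\kk,\kk]$.

\begin{Lemma}\label{lem:reduce}
It suffices to check (\ref{eq:L}) for $x,y\in\sigma\h$. Condition {\rm (L)} holds for $(\g,\kk)$ if and only if it holds for $(\g/[\kk,\kk],\kk/[\kk,\kk])$.
\end{Lemma}

{\bf Proof.} For $m\in\kk$ we have $|m|_\la=0$, so $|x|_\la$ depends only on $\pi x$. For $m\in\kk_w$ and $m'\in\kk_{1-w}$,
\[
E(\la)([x+m,y+m'])=E(\la)([x,y])+\la([x,m'])+\la([m,y]).
\]
This proves the first claim. The second follows because every extension of $\la$ vanishes on $[\kk,\kk]\cap\g_1$. \eop

\subsection{Abelian ideals}

The following argument is a discrete Stokes formula on the tiling of the half-plane by dyadic boxes. The duality behind it is familiar from $\ell^\infty$-cohomology \cite{Ger}.

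\begin{Proposition}\label{prop:abelian}
If $\kk$ is abelian and {\rm (L)} holds, then $Y$ has a lift with $\|X\|\lesssim1$.
\end{Proposition}

{\bf Proof.} The adjoint action of $G$ on $\kk$ factors through $H$. Extend $Y$ to $\R$ by constants. For a dyadic interval $I=[s,t]\subset\R$, define dual norms on $\kk$ and $\kk^*$ by
\[
|m|_I=|D_{1/|I|}\Ad(Y_s)^{-1}m|,\qquad|\ell|_I=|\ell\circ\Ad(Y_s)\circ D_{|I|}| .
\]
Moving the base point $s$ by $O(|I|)$ changes these norms by a bounded factor, since $D_{1/|I|}\Ad(Y_{ss'})D_{|I|}=\Ad(D_{1/|I|}Y_{ss'})$. Hence, if $|J|\le|I|$ and $J$ lies within distance $O(|I|)$ of $I$,
\begin{equation}\label{eq:norms}
|m|_I\lesssim(|J|/|I|)^\theta|m|_J,\qquad|\ell|_J\lesssim(|J|/|I|)^\theta|\ell|_I .
\end{equation}

\underline{First step: duality.} Let $S_t=\sigma(Y_t)$ and define $A_{st}\in\kk$ by $e^{A_{st}}=S_s\,\sigma(Y_{st})\,S_t^{-1}$. Then $A_{ts}=-A_{st}$. For times $q_0,\dots,q_n=q_0$, the product of the exponentials telescopes, so that
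\begin{equation}\label{eq:polygon}
\sum_{j=1}^nA_{q_{j-1}q_j}=\Ad(Y_{q_0})\log\big(\sigma(Y_{q_0q_1})\cdots\sigma(Y_{q_{n-1}q_n})\big).
\end{equation}
If $n\le5$ and all the $q_j$ lie within $O(|I|)$ of $I$, this sum is $O(1)$ in the norm $|\cdot|_I$.

Any lift has the form $X_t=e^{\kappa_t}S_t$ with $\kappa_t\in\kk$, and then
\[
X_{st}=\exp\big(\Ad(Y_s)^{-1}(\kappa_t-\kappa_s-A_{st})\big)\,\sigma(Y_{st}).
\]
By Lemma \ref{lem:chain} it is enough to find $\kappa$ at dyadic times with $|\kappa_t-\kappa_s-A_I|_I\lesssim1$ for every dyadic $I=[s,t]\subset[0,1]$.

Consider finitely supported families $f=(f_I)$ in $\kk^*$, indexed by the dyadic subintervals of $[0,1]$, with the norm $\sum_I|f_I|_I$. We claim that
\begin{equation}\label{eq:dual}
\Big|\sum_If_I(A_I)\Big|\lesssim\sum_I|f_I|_I\qquad\hbox{whenever }\ \sum_If_I\one_I=0\ \hbox{ a.e.}
\end{equation}
Granting this, the Hahn--Banach theorem provides $R_I\in\kk$ with $|R_I|_I\lesssim1$ such that $\sum f_I(A_I-R_I)=0$ for all such $f$. Taking $f_{I'}=f_{I''}=-f_I$ and all other terms zero, we see that $A_I-R_I$ is additive. It is therefore of the form $\kappa_t-\kappa_s$, as required.

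It remains to prove (\ref{eq:dual}). We assume $\sum|f_I|_I=1$ and put $f_I=0$ for $I\not\subset[0,1]$. Sums now run over all dyadic intervals of $\R$.

\medskip

\underline{Second step: choice of points.} Let $\ell_I=\sum_{J\supset I}f_J$, the term $J=I$ being included. The constraint on $f$ gives
\begin{equation}\label{eq:tail}
\ell_I=-\sum_{J\subsetneq I}f_J\one_J(t)\qquad\hbox{for a.e. }t\in I .
\end{equation}
In particular only finitely many $\ell_I$ are non-zero. We have
\begin{equation}\label{eq:BV}
\sum_I\big(|\ell_I-\ell_{I'}|_I+|\ell_I-\ell_{I''}|_I+|\ell_I-\ell_{I^+}|_I\big)\lesssim1 .
\end{equation}
Indeed, the first two differences are $-f_{I'}$ and $-f_{I''}$. The third is a signed sum of terms $f_J$, where $|J|\ge|I|$ and the point $I\cap I^+$ is an endpoint of $J$. A given $J$ occurs for at most two intervals $I$ of each length, and (\ref{eq:norms}) lets us sum over the lengths.

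Put $\ell_{I,t}=\ell_I\circ\Ad(Y_t)\circ D_{|I|}$. Let $\la_I\in\Lambda$ be the form which agrees with $\ell_I$ on $\kk_1$. As $\kk_1$ is central, $\ell_{I,t}$ agrees with $|I|\la_I$ on $\kk_1$. Thus
\[
\eps_I(t):=\big|\ell_{I,t}-|I|\la_I\big|
\]
is the norm of the restriction of $\ell_{I,t}$ to the weights $w\le1-\theta$. By (\ref{eq:tail}),
\[
\frac1{|I|}\int_I\eps_I(t)\,dt\lesssim\sum_{J\subsetneq I}\frac{|J|}{|I|}\Big(\frac{|I|}{|J|}\Big)^{1-\theta}|f_J|_J=\sum_{J\subsetneq I}\Big(\frac{|J|}{|I|}\Big)^{\theta}|f_J|_J .
\]
The sum over $I$ of the right side is $O(1)$. We can therefore choose points $p_I\in I$ such that
\begin{equation}\label{eq:good}
\sum_I\eps_I(p_I)\lesssim1 .
\end{equation}
When $\ell_I=0$ we take for $p_I$ the left endpoint of $I$.

The {\em pentagon} of $I$ is the cycle $(J_0,\dots,J_5)=(I,I^+,(I^+)',I'',I',I)$. Write $q_j=p_{J_j}$ for the corresponding times, and let $\eta_I=\max_j\eps_I(q_j)$. Since $\eps_I(q_j)\lesssim\eps_{J_j}(q_j)+|\ell_I-\ell_{J_j}|_I$, the bounds (\ref{eq:BV}) and (\ref{eq:good}) give
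\begin{equation}\label{eq:eta}
\sum_I\eta_I\lesssim1 .
\end{equation}

\underline{Third step: summation by parts.} Write $A_{I,J}=A_{p_Ip_J}$. For $I=[s,t]$, let $I_0=I$ and $I_{k+1}=(I_k)'$, and set
\[
B_I=\sum_{k\ge0}A_{I_{k+1},I_k},\qquad\hat A_I=B_I+A_{I,I^+}-B_{I^+}.
\]
The sum is finite because $p_{I_k}=s$ for large $k$. We have
\[
B_I-A_{sp_I}=\sum_{k\ge0}\big(A_{sp_{I_{k+1}}}+A_{I_{k+1},I_k}+A_{p_{I_k}s}\big).
\]
By (\ref{eq:polygon}) and (\ref{eq:norms}), the $k$-th term is $O(2^{-k\theta})$ in the norm $|\cdot|_I$. The same argument applies to $B_{I^+}-A_{tp_{I^+}}$. Using (\ref{eq:polygon}) once more for the four times $s,p_I,p_{I^+},t$, we get $|\hat A_I-A_I|_I\lesssim1$. So we may replace $A_I$ by $\hat A_I$ in (\ref{eq:dual}).

Now $B_I-B_{I'}=A_{I',I}$, $(I')^+=I''$ and $(I'')^+=(I^+)'$. It follows that
\[
\hat A_I-\hat A_{I'}-\hat A_{I''}=\sum_{j=1}^5A_{q_{j-1}q_j}=:\Omega_I
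\]
is the sum around the pentagon of $I$. Since $f_J=\ell_J-\ell_I$ when $J$ is a half of $I$,
\begin{equation}\label{eq:stokes}
\sum_If_I(\hat A_I)=\sum_I\ell_I(\Omega_I).
\end{equation}

\underline{Fourth step: use of (L).} Fix $I$. Let $x_j=\sigma\log(D_{1/|I|}Y_{q_{j-1}q_j})$ and $\omega=\log(e^{x_1}\cdots e^{x_5})\in\kk$. These elements are bounded, and (\ref{eq:polygon}) gives
\begin{equation}\label{eq:omega}
\ell_I(\Omega_I)=\ell_{I,q_0}(\omega)=|I|\,E(\la_I)(\omega^{(1)})+O(\eta_I).
\end{equation}
We have $\ell_{I,q_j}=\ell_{I,q_{j-1}}\circ\Ad(e^{x_j})$, and both $\ell_{I,q_j}$ and $\ell_{I,q_{j-1}}$ lie within $\eta_I$ of $|I|\la_I$. Hence $|I|\,|\la_I\circ(\Ad(e^{x_j})-1)|\lesssim\eta_I$. The operator $\ad x_j$ is $\Ad(e^{x_j})-1$ times a polynomial in $\Ad(e^{x_j})-1$. Therefore
\begin{equation}\label{eq:small}
|I|\,|x|_{\la_I}\lesssim\eta_I
\end{equation}
for $x=x_j$. Restricting $\la_I\circ\ad x_j$ to $\kk_{1-w}$ gives (\ref{eq:small}) for $x=x_j^{(w)}$. The Jacobi identity gives $|[x,y]|_\la\lesssim|x|_\la|y|+|x||y|_\la$. So (\ref{eq:small}) holds for every iterated bracket of the $x_j^{(w)}$.

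By the Baker--Campbell--Hausdorff formula, $\omega^{(1)}-\sum_jx_j^{(1)}$ is a fixed linear combination of terms $[x,y]$ of weight $1$, where $x$ and $y$ are such components or iterated brackets. We apply (\ref{eq:L}) to each term. Then (\ref{eq:omega}) becomes
\[
\ell_I(\Omega_I)=\sum_{j=1}^5E(\la_I)\big(\sigma Y^{(1)}_{q_{j-1}q_j}\big)+O(\eta_I).
\]

Now sum over $I$. The errors are controlled by (\ref{eq:eta}). Each edge belongs to exactly two pentagons, with opposite orientations. The edge $\{J,J^+\}$ belongs to the pentagons of $J$ and of its parent, and the edge $\{J,J'\}$ belongs to those of $J$ and of its left neighbour. We have $Y^{(1)}_{ts}=-Y^{(1)}_{st}$ and $|Y^{(1)}_{st}|\le|t-s|$. So an edge shared by the pentagons of $I$ and $J$ contributes at most a constant times
\[
|I|\,|E(\la_I)-E(\la_J)|\lesssim|I|\,|\la_I-\la_J|\le|\ell_I-\ell_J|_I .
\]
This is where the Lipschitz property of $E$ is used. By (\ref{eq:BV}), the sum (\ref{eq:stokes}) is $O(1)$. This proves (\ref{eq:dual}). \eop

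\subsection{Commutators in the ideal}

A critical error in $[\kk,\kk]$ can always be removed by inserting small loops. Producing brackets by loops is a classical device, see \cite{FO}. Here the loops must be inserted at every scale, and chosen so that they do not resonate with the path.

\begin{Proposition}\label{prop:loops}
Let $\kk$ be any graded ideal. Let $z=[a,b]\ne0$ have weight $1$, where $a,b\in\kk$ are homogeneous. If $Y$ has a lift of norm $O(1)$ in $G/\exp(\R z)$, then it has a lift of norm $O(1)$ in $G$.
\end{Proposition}

{\bf Proof.} \underline{First step: the error.} We lift the given path to a path $X^0$ in $G$. Denote by $\nu_I|I|z$ the orthogonal projection of $\log X^0_I$ on $\R z$. Take $\nu_{[0,1]}=0$. Once $X^0_I$ is known, there is a unique choice of $X^0_{I'}$ and $X^0_{I''}$ with product $X^0_I$ and with $\nu_{I'}=\nu_{I''}$. The values of $X^0$ at non-dyadic times matter only modulo $\exp(\R z)$.

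The bracket terms of weight $1$ in the Baker--Campbell--Hausdorff formula involve only lower weights, so they are $O(|I|)$. Hence $r_I:=\nu_I-\nu_{I'}$ is bounded, and
\begin{equation}\label{eq:error}
(X^0_J)^{(1)}=-|J|\sum_{I\supsetneq J}r_I\,z+O(|J|).
\end{equation}
Here all intervals are contained in $[0,1]$.

\medskip

\underline{Second step: the loops.} We obtain $X^{n+1}$ by modifying $X^n$ inside each dyadic interval $I$ of length $2^{-n}$. Let $X$ be $X^n|_I$ rescaled. Let $p=2\dim\g_1+1$. For a unit vector $c\in\R^p$ put
\[
f(\tau)=\sum_{j=1}^pc_j\frac{\sin2\pi j\tau}{2\pi j},\qquad g(\tau)=2r_I\sum_{j=1}^pc_j(\cos2\pi j\tau-1).
\]
These functions vanish at $0$ and $1$, are bounded in $C^1$, and satisfy $\int_0^1\dot fg=r_I$. Choose $c$ so that
\[
\int_0^1\dot f(\tau)\,(\Ad(X_\tau)^{-1}a)^{(1)}d\tau=\int_0^1\dot g(\tau)\,(\Ad(X_\tau)^{-1}b)^{(1)}d\tau=0 .
\]
This is possible because there are only $p-1$ homogeneous linear conditions.

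Let $k_\tau=e^{f(\tau)a}e^{g(\tau)b}e^{\zeta(\tau)}$, where $\zeta$ takes values in $\kk_1$ and $\zeta(0)=0$. Then
\[
\phi_\tau:=\Ad(X_\tau)^{-1}(k_\tau^{-1}\dot k_\tau)=\Ad(X_\tau)^{-1}(\dot fa+\dot gb)+\dot fg\,z+\dot\zeta .
\]
We determine $\zeta$ by requiring $\phi^{(1)}_\tau=r_Iz$ for all $\tau$. The choice of $c$ ensures $\zeta(1)=0$, so $k_0$ and $k_1$ are the unit element. Replace $X_\tau$ by $k_\tau X_\tau$ and undo the rescaling. The resulting path $X^{n+1}$ is a lift of $Y$, and it agrees with $X^n$ at the multiples of $2^{-n}$.

\medskip

\underline{Third step: estimates.} Fix a weight $w\le1$. Assume that $|(X^n_{st})^{(w')}|\lesssim|t-s|^{w'}$ for all $w'<w$, uniformly in $n$. This assumption is empty for the smallest weight. In the rescaled picture, the components of $\phi$ of weight at most $w$ are then bounded. Indeed, those of weight less than $1$ involve only components of $X$ of weight less than $w$, and $\phi^{(1)}=r_Iz$.

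The new increment on $[s,t]\subset[0,1]$ is $q_tX_{st}$, where $q_\tau=X_s^{-1}k_s^{-1}k_\tau X_s$. We have $q_\tau^{-1}\dot q_\tau=\Ad(X_{s\tau})\phi_\tau$. So, in weights at most $w$,
\[
\log q_t=\int_s^t\phi_\tau\,d\tau+O(|t-s|^{1+\theta}).
\]
Each bracket of weight $w$ in $\log(q_tX_{st})$ contains a component of $q_t$ and a component of $X_{st}$, both of weight less than $w$. Such a bracket is also $O(|t-s|^{1+\theta})$.

We return to the original scale. Let $J\subsetneq I$ be dyadic, with $|I|=2^{-n}$. We have shown that
\begin{equation}\label{eq:change}
(X^{n+1}_J)^{(w)}-(X^n_J)^{(w)}=\one_{w=1}\,|J|\,r_Iz+O\big(|J|^w(|J|/|I|)^\theta\big).
\end{equation}
The increments over dyadic intervals of length at least $2^{-n}$ are unchanged.

If $w<1$, summing (\ref{eq:change}) over $n$ gives $|(X^n_J)^{(w)}|\lesssim|J|^w$ uniformly in $n$. Lemma \ref{lem:chain}, applied modulo the weights larger than $w$, extends this to all intervals. So the induction on $w$ proceeds up to $w=1$.

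At each dyadic time, $X^n$ is eventually constant in $n$. Call the limit $X^\infty$. For $w=1$, the sum of (\ref{eq:change}) over $n$ cancels the main term of (\ref{eq:error}). Thus $\|X^\infty_J\|\lesssim|J|$ for all dyadic $J$. Lemma \ref{lem:chain} now gives the required lift. \eop

\subsection{End of the proof}

Assume (L), and let $\n=[\kk,\kk]$. By Lemma \ref{lem:reduce} and Proposition \ref{prop:abelian}, $Y$ lifts to $G/\exp\n$.

The subspaces $\n_{\ge w}$ and $\n_{>w}$ are ideals of $\g$. For $w<1$, the kernel of $\g/\n_{>w}\to\g/\n_{\ge w}$ is abelian and has no component of weight $1$. Condition (L) is then trivial, and Proposition \ref{prop:abelian} applies again. After finitely many steps we have a lift in $G/\exp\n_1$.

Finally, $\n_1$ has a basis made of brackets of homogeneous elements of $\kk$. We apply Proposition \ref{prop:loops} once for each basis vector, in the quotient of $\g$ by the vectors not yet treated. This gives a lift in $G$ with $\|X\|\lesssim1$. \eop

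\section{Proof of the necessity of the criterion}

We assume (c) and prove (L). Statement (c) passes to the quotient by $[\kk,\kk]$. By Lemma \ref{lem:reduce} we may therefore assume that $\kk$ is abelian. All paths in this section start at the unit element. We shall obtain $E$ as an averaged gradient of the value function of an extremal problem, in the spirit of Burkholder's method \cite{Bur}.

\subsection{A Bellman function}

For a rough path $Y$ in $H$, let $\|Y\|_*$ be the supremum of $\|Y_I\|/|I|$ over the dyadic intervals $I\subset[0,1]$.

\begin{Lemma}\label{lem:uniform}
There is $M>0$ such that every $Y$ with $\|Y\|_*\le1$ has a continuous lift with $\Var(X)\le M$.
\end{Lemma}

{\bf Proof.} Otherwise there are paths $Y^n$, $n\ge1$, with $\|Y^n\|_*\le1$, all of whose continuous lifts have variation at least $4^n$. Concatenate them so that $Y|_{[1-2^{1-n},1-2^{-n}]}$ rescales to $Y^n$. By Lemma \ref{lem:chain}, $Y$ extends to a rough path on $[0,1]$. Every continuous lift of $Y$ has variation at least $2^{-n}4^n$ for every $n$. This contradicts (c). \eop

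For $g\in G$ define $m(g)\in\kk$ by $g=e^{m(g)}\sigma(\pi g)$. The map $m$ commutes with dilations, so $|m(g)^{(1)}|\le C_0\|g\|$ for some $C_0>0$. Until the last paragraph of this section, $\la$ ranges over the sphere $|\la|=1/(2C_0)$ of $\Lambda$.

\begin{Definition}
For $y\in H$ with $\|y\|\le1$, let
\[
W(\la,y)=\sup_Y\ \inf_X\ \big\{\la(m(X_{01}))+\Var(X)\big\}.
\]
Here $Y$ ranges over the rough paths with $\|Y\|_*\le1$ and $Y_{01}=y$, and $X$ ranges over the continuous lifts of $Y$. For $z\in\h_1$ with $|z|\le1/2$, let
\[
U(\la,z)=\liminf_{y\to e^z}W(\la,y),
\]
where the value $y=e^z$ is allowed.
\end{Definition}

The path $Y_t=\exp(t\log y)$ is admissible. The quantity in braces lies between $\frac12\Var(X)$ and $\frac32\Var(X)$. By Lemma \ref{lem:uniform}, $0\le W\le3M/2$, and the infimum may be restricted to lifts with $\Var(X)\le3M$. Consequently $W$ and $U$ are bounded and are Lipschitz in $\la$, uniformly in their second argument.

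For $u\in\h_w$ and $v\in\h_{1-w}$, put
\[
c(u,v)=[\sigma u,\sigma v]-\sigma[u,v]\in\kk_1,\qquad\Delta_\la(u,v)=|\sigma u|_\la+|\sigma v|_\la .
\]

\begin{Lemma}[main inequality]\label{lem:bellman}
There are $\rho\in(0,1/2)$ and $C$ with the following property. Let $u\in\h_w$, $v\in\h_{1-w}$ and $z_1,z_2\in\h_1$ have norm at most $\rho$, and let $z=\frac12(z_1+z_2)+[u,v]$. Then
\begin{equation}\label{eq:bellman}
U(\la,z)\ge\tfrac12\big(U(\la,z_1)+U(\la,z_2)\big)+\la(c(u,v))-C\Delta_\la(u,v).
\end{equation}
\end{Lemma}

{\bf Proof.} Let $\xi$ take the values $4u+z_1$, $4v+z_1$, $-4u+z_2$, $-4v+z_2$ on the four quarters of $[0,1]$. Solve $\gamma^{-1}\dot\gamma=\xi$ in $H$ and $S^{-1}\dot S=\sigma\xi$ in $G$. Since elements of weight $1$ are central,
\[
\gamma_1=e^z,\qquad S_1=e^{c(u,v)}\sigma(e^z).
\]
We choose $\rho$ so small that $\|\gamma\|_*\le1/2$ in all cases.

\medskip

\underline{First step: a competitor.} Fix $\eps>0$. For $i=1,2$, choose an open neighbourhood $O_i$ of $e^{z_i}$ on which $W(\la,\cdot)>U(\la,z_i)-\eps$. Let $J$ range over the dyadic intervals of length $2^{-n}$, $n\ge2$. Put $i(J)=1$ if $J\subset[0,1/2]$, and $i(J)=2$ otherwise. We have $\log D_{2^n}\gamma_J=z_{i(J)}+O(2^{-n\theta})$. So we may fix $n$ such that $D_{2^n}\gamma_J\in O_{i(J)}$ for every $J$.

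Let $y$ be close to $e^z$. Put $Y_t=\gamma_t$ at the multiples $t<1$ of $2^{-n}$, and put $Y_1=y$. If $y$ is close enough, then $D_{2^n}Y_J\in O_{i(J)}$ for every $J$, and $\|Y_I\|\le|I|$ for all dyadic $I$ with $|I|\ge2^{-n}$. Fill in $Y$ on each $J$ so that it rescales to an admissible path for $W(\la,D_{2^n}Y_J)$ whose infimum exceeds $U(\la,z_{i(J)})-\eps$. Then $\|Y\|_*\le1$.

Let $X$ be any continuous lift of $Y$ with $\Var(X)\le3M$. Both $\Var$ and $\la\circ m$ are homogeneous of degree one under dilations, and $\Var$ is superadditive over intervals. Hence
\begin{equation}\label{eq:glue}
\sum_J\la(m(X_J))+\Var(X)\ge\tfrac12\big(U(\la,z_1)+U(\la,z_2)\big)-\eps .
\end{equation}

\underline{Second step: comparison of the increments.} Suppose first that $y=e^z$. At the multiples of $2^{-n}$, write $X_t=e^{\kappa_t}S_t$. Then $\kappa_0=0$, and $|\kappa_t|\lesssim1$ because $\|X_t\|\le3M$. As $\xi$ is constant on $J=[s,t]$, we have $S_J=\sigma(\gamma_J)$. Therefore
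\[
m(X_J)=\Ad(\gamma_s)^{-1}(\kappa_t-\kappa_s),\qquad m(X_{01})=\kappa_1+c(u,v).
\]
Let $\ell_t=\la\circ\Ad(\gamma_t)^{-1}\in\kk^*$. Then $\ell_1=\la$, and $\dot\ell_t=-\la\circ\ad(\sigma\xi_t)\circ\Ad(\gamma_t)^{-1}$ is $O(\Delta_\la(u,v))$. Summation by parts gives
\begin{align}
\sum_J\la(m(X_J))&=\la(\kappa_1)-\sum_{J=[s,t]}(\ell_t-\ell_s)(\kappa_t)\nonumber\\
&\le\la(m(X_{01}))-\la(c(u,v))+C\Delta_\la(u,v),\label{eq:compare}
\end{align}
where $C$ does not depend on $n$ or $\eps$.

For general $y$, apply this computation with $X_1$ replaced by $X_1\sigma(y^{-1}e^z)$. Only $m(X_{01})$ and the last term $m(X_J)$ change. All increments of $X$ lie in a fixed compact set, so these changes tend to $0$ as $y\to e^z$, uniformly in $X$. Thus (\ref{eq:compare}) holds up to an error $\eps$ for $y$ near $e^z$.

Combining this with (\ref{eq:glue}), we see that $W(\la,y)+2\eps$ is at least the right side of (\ref{eq:bellman}) for all $y$ near $e^z$. Let $y\to e^z$ and then $\eps\to0$. \eop

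\subsection{Construction of the extension map}

Take $u=v=0$ in (\ref{eq:bellman}). The bounded function $U(\la,\cdot)$ is midpoint concave, hence concave, on the ball $|z|<\rho$.

Choose $\rho'\in(0,\rho]$ such that $|u|=|v|=\rho'$ implies $|[u,v]|\le\rho/2$, and fix such $u$ and $v$. For $|z|<\rho/2$, apply the lemma with $z_1$ and $z_2$ both equal to $z$, first to $(u,v)$ and then to $(v,u)$. This gives
\[
U(\la,z\pm[u,v])-U(\la,z)\ge\pm\la(c(u,v))-C\Delta_\la(u,v).
\]
At a point of differentiability, concavity bounds the left side from above by $\pm\, d_zU(\la,z)([u,v])$. So, for almost every $z$ with $|z|<\rho/2$,
\begin{equation}\label{eq:gradient}
\big|\la(c(u,v))-d_zU(\la,z)([u,v])\big|\le C\Delta_\la(u,v).
\end{equation}
Fix a smooth probability density $\psi$ with compact support in this ball, and define
\[
\mu(\la)=\int d_zU(\la,z)\,\psi(z)\,dz=-\int U(\la,z)\,d_z\psi(z)\,dz\ \in\h_1^* .
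\]
If $\h_1=0$, the differential and $\mu$ are simply $0$. The second expression shows that $\mu$ is bounded and Lipschitz in $\la$.

For $k\in\kk_1$ and $z\in\h_1$, set $E(\la)(k+\sigma z)=\la(k)-\mu(\la)(z)$. Integrating (\ref{eq:gradient}) against $\psi$ gives $|E(\la)([\sigma u,\sigma v])|\le C\Delta_\la(u,v)$. By bilinearity, (\ref{eq:L}) follows for all $x\in\sigma\h_w$ and $y\in\sigma\h_{1-w}$. Finally, extend $E$ from the sphere to $\Lambda$ by positive homogeneity. The extension is Lipschitz, and (L) follows from Lemma \ref{lem:reduce}. \eop

\section{Applications and examples}

\subsection{Proof of the Corollary}

Suppose that the grading by weight is refined by a Lie algebra grading $\g=\bigoplus_{{\bf a}\in\N^r}\g^{\bf a}$. Suppose also that $\kk$ is the sum of some of the $\g^{\bf a}$. We call the other components {\em prescribed}.

\begin{Lemma}\label{lem:multi}
In this situation {\rm (L)} holds if and only if $[\g^{\bf a},\g^{\bf b}]\subset[\kk,\kk]$ whenever $\g^{\bf a}$ and $\g^{\bf b}$ are prescribed and $\g^{\bf a+b}\subset\kk_1$.
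\end{Lemma}

{\bf Proof.} Condition (L) does not depend on the scalar product, so we may take the $\g^{\bf a}$ orthogonal. If the inclusions hold, extend $\la$ by zero on the prescribed components. Then $E(\la)([x,y])=0$ for $x\in\sigma\h_w$ and $y\in\sigma\h_{1-w}$, and Lemma \ref{lem:reduce} gives (L).

Conversely, suppose that $x\in\g^{\bf a}$ and $y\in\g^{\bf b}$ violate the inclusion. There is $\la\in\Lambda$, supported on $\g^{\bf a+b}$, with $\la([x,y])\ne0$. Since $\kk$ has no component of degree $\bf a$ or $\bf b$, we have $|x|_\la=|y|_\la=0$. So (\ref{eq:L}) fails. \eop

1. Grade the free Lie algebra by the degree in each generator $e_i$. Only the lines $\R e_i$ are prescribed. For $i\ne j$, the bracket $[e_i,e_j]$ does not belong to $[\kk,\kk]$. It has weight $1$ exactly when $\alpha_i+\alpha_j=1$.

\medskip

2. Grade by the level. If $2k<N$, no two prescribed levels add up to $N$, and (L) holds. If $2k\ge N$, then $[\kk,\kk]=0$. The condition becomes $[\g^i,\g^j]=0$ whenever $i,j\le k$ and $i+j=N$.

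Commuting elements of a free Lie algebra are proportional \cite{Reu}. Considering $(i,j)=(k,N-k)$, we see that the condition holds exactly when $N=2k$ and $\dim\g^k=1$. In the geometric case with $d\ge2$, this dimension is $1$ only for $d=k=2$. The Lie algebra of decorated rooted trees is also free \cite{Foi,Cha}. Its components all have dimension at least $d$, so there is no exception in the branched case.

\medskip

3. Grade by the degrees in the two sets of generators. The ideal $\kk$ is the sum of the components of bidegree $(i,j)$ with $i,j\ge1$. If $i\alpha+j\beta\ne1$ for all such $(i,j)$, then $\kk_1=0$ and (L) holds.

Otherwise let $i\alpha+j\beta=1$, and take non-zero $x\in\g^{(i,0)}$ and $y\in\g^{(0,j)}$. In the tensor algebra, $[x,y]$ contains a word made of $i$ letters of the first set followed by $j$ letters of the second. This word is not a concatenation of two words which each use both sets. Hence $[x,y]\notin[\kk,\kk]$, and (L) fails. \eop

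\subsection{On the form of the criterion}

In the three examples below, $\g=\g_{1/3}\oplus\g_{2/3}\oplus\g_1$, with $\kk_{1/3}=0$ and $\g_{2/3}=\R v\oplus\kk_{2/3}$. The only non-zero brackets are between $\g_{1/3}$ and $\g_{2/3}$, so the Jacobi identity is automatic. We write $u$ for an element of $\g_{1/3}$ and $m$ for an element of $\kk_{2/3}$.

Condition (L) implies that each $\la\in\Lambda$ extends to a character of its stabilizer $\{x:|x|_\la=0\}$. This is the vanishing of Mackey's obstruction \cite{Mac}. The first example shows that it is not enough.

\begin{Example}[the inequality is needed]\label{ex:1}
{\rm Let $\g_{1/3}$, $\kk_{2/3}$ and $\g_1=\kk_1$ be copies of $\R^2$, with
\[
[u,m]=(u_1m_1+u_2m_2,\ u_1m_2),\qquad[u,v]=(0,u_1).
\]
For every $u$ we have $[u,v]\in[u,\kk]$. So each $\la$ vanishes on the brackets of its stabilizer. Now take $u=(\eps,1)$ and $\la=(-\eps,1)$. Then $|u|_\la=\eps^2$, $|v|_\la=0$ and $\la([u,v])=\eps$. Letting $\eps\to0$ shows that (L) fails, so some rough path has no lift.}
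\end{Example}

\begin{Example}[the extension may have to be non-linear]\label{ex:2}
{\rm Let $\g_{1/3}=\R^3$, let $\kk_{2/3}$ and $\kk_1$ be copies of $\R^2$, and let $\g_1=\kk_1\oplus\R z$. Put
\[
[u,m]=(-m_1u_2-m_2u_3,\ m_1u_1+m_2u_2),\qquad[u,v]=(u_1,0)+(u_1+u_3)z .
\]
For $\la\ne0$, the map $u\mapsto\la\circ\ad u|_\kk$ has rank two, with kernel spanned by $(\la_1^2,\la_1\la_2,\la_2^2)$. Thus (\ref{eq:L}) forces
\[
E(\la)(z)=-\frac{\la_1^3}{\la_1^2+\la_2^2}.
\]
This function is Lipschitz and is not linear. With this choice, the form $u\mapsto E(\la)([u,v])$ vanishes on the kernel above. The rank is constant on the compact circle $|\la|=1$, so (\ref{eq:L}) holds.}
\end{Example}

\begin{Example}[lifts exist, but no continuous lifting map does]\label{ex:3}
{\rm Let $\g_{1/3}$, $\kk_{2/3}$ and $\g_1=\kk_1$ be copies of $\C$, with $[u,m]=um$ and $[u,v]=\bar u$. Since $[u,v]=[u,\bar u/u]$ for $u\ne0$, we have $|\la([u,v])|\le|u|_\la$. So (L) holds.

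Rough paths in $H$ are elements of ${\cal C}^{1/3}([0,1],\C)\times{\cal C}^{2/3}([0,1],\R)$. Consider $Y^u=(ua,b)$, where
\[
a_t=\sum_{k\ge0}2^{-k/3}\cos(2\pi2^kt),\qquad b_t=\sum_{k\ge0}2^{-2k/3}\sin(2\pi2^kt).
\]
For $f\in{\cal C}^{2/3}$, let $T_n(f)$ be the sum of $\frac12(a_s+a_t)(f_t-f_s)$ over the dyadic intervals $[s,t]\subset[0,1]$ of length $2^{-n}$. Comparing successive generations gives $|T_n(f)|\lesssim(n+1)\|f\|_{{\cal C}^{2/3}}$. Discrete orthogonality gives
\[
T_n(b)=\sum_{j=2}^n2^{j-1}\sin(2\pi2^{-j})=\pi n+O(1).
\]

Let $f^u$ be the $\kk_{2/3}$-component of a rough path $X$ over $Y^u$. Sum $X_J^{(1)}$ over the intervals $J$ of length $2^{-n}$. By the Baker--Campbell--Hausdorff formula, the result is $-uT_n(f^u)-\bar uT_n(b)$ plus a term independent of $n$. This sum is bounded in $n$. Hence $T_n(f^u)/(\pi n)\to-\bar u/u$ for $u\ne0$. It follows that $\|f^\eps-f^{{\rm i}\eps}\|_{{\cal C}^{2/3}}$ is bounded below by a positive constant, for all $\eps>0$ and all choices of lifts. But $Y^\eps$ and $Y^{{\rm i}\eps}$ both tend to $Y^0$. So no lifting map is continuous for the H\"older norms.}
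\end{Example}

{\bf Remark.} Condition (L) can be tested on finite sets. Fefferman and Shvartsman \cite{FS} proved the following for a map from a metric space to the non-empty compact convex subsets of $\R^n$. If its restriction to every set of at most $2^n$ points has a $C$-Lipschitz selection, then it has a Lipschitz selection. Apply this to the set of extensions of $\la$ which have norm at most $C|\la|$ and satisfy (\ref{eq:L}). Then (L) becomes a first-order statement about $2^{\dim\g_1}$ points of $\Lambda$. By the Tarski--Seidenberg theorem, for fixed weights and dimensions, the lifting property is a semialgebraic condition on the structure constants.

\section{Appendix. Homogeneous norms and chaining}

The facts collected here are standard, see for instance \cite{FV}. The lemma also holds in the Banach setting of section 1, with constants depending only on $\alpha$.

\begin{Lemma}\label{lem:chain}
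Uniformly in $n$ and in $g_1,\dots,g_n\in G$,
\begin{equation}\label{eq:chain}
\|g_1\cdots g_n\|^\theta\lesssim\sum_i\|g_i\|^\theta .
\end{equation}
If $X$ is defined at dyadic times and $\|X_I\|\le R|I|$ for every dyadic $I\subset[0,1]$, then $X$ extends to a rough path with $\|X\|\lesssim R$.
\end{Lemma}

{\bf Proof.} In Dynkin's formula for $\log(g_1\cdots g_n)$, the coefficient of a bracket depends only on the relative order of its indices. Non-zero brackets have length at most $1/\theta$, so the coefficients are bounded independently of $n$. Since all weights are at least $\theta$,
\[
|(g_1\cdots g_n)^{(w)}|\lesssim\sum_k\ \sum_{w_1+\dots+w_k=w}\ \prod_{j=1}^k\sum_i\|g_i\|^{w_j}\lesssim\Big(\sum_i\|g_i\|^\theta\Big)^{w/\theta}.
\]
This is (\ref{eq:chain}). An interval $[s,t]$ with dyadic endpoints is a finite union of non-overlapping dyadic intervals, at most two of each length. So $\|X_{st}\|\lesssim R|t-s|$, and $X$ extends by continuity. \eop

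By (\ref{eq:chain}), the infimum of $\sum\|g_i\|^\theta$ over the factorizations $g^{-1}h=g_1\cdots g_n$ is a distance equivalent to $\|g^{-1}h\|^\theta$. For this distance, rough paths are the $\theta$-H\"older paths, and $\Var(X)<\infty$ means finite $1/\theta$-variation. The same holds in $H$.

A continuous path of finite $1/\theta$-variation in a metric space has the form $Y\circ\tau$, where $Y$ is $\theta$-H\"older and $\tau$ is continuous and non-decreasing \cite[Chapter 5]{FV}. If $X$ is a rough path over $Y$, then $X\circ\tau$ is a continuous lift of $Y\circ\tau$ of finite variation. Thus (a)$\Rightarrow$(b). Finally $\Var(Y)\le\|Y\|$, so (b)$\Rightarrow$(c). This completes the proof of the main theorem.

\end{document}
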